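# A Short Proof for Fully Dynamic Knapsack and Monotone Dynamic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many approximation algorithms rest on dynamic programming (DP), and one would like to repair their tables quickly when the input changes. Henzinger, Neumann, Räcke and Schmid (STACS'23) gave a framework that does this for DPs with monotone rows. They also showed that a $(1+\epsilon)$-approximate knapsack solution can be maintained with worst-case update time $\epsilon^{-2}\log^2(nW)\operatorname{polylog}(\epsilon^{-1}\log(nW))$, where $W$ is the total price of the $n$ items. Their proof combines the framework with a second algorithm based on fractional knapsack and a charging argument.

We prove the knapsack theorem, including its query times, from *one recurrence* and three short lemmas. We merge solutions along a tree of *price classes* instead of a tree of items, and this makes the second algorithm unnecessary. No bound on $n$ or $W$ is needed in advance, and a small variation saves a logarithmic factor. We also give a compact proof of the framework's static and dynamic guarantees.

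## 1 Introduction

Knapsack is a standard example of approximation by dynamic programming. One builds lists of partial solutions and keeps them short by discarding solutions that are nearly dominated [8, 11]. When items arrive and leave over time, rebuilding these lists after every change is too slow.

Eberle, Megow, Nölke, Simon and Wiese [5] obtained polylogarithmic update time for this setting. Henzinger, Neumann, Räcke and Schmid [7] improved the bound as part of their study of DPs with monotone rows. The DP alone, however, gave them a bound that was too large by a factor of $\log^3 n$, and removing this factor took a second algorithm. This raises the question of whether *a single DP* suffices.

**Our Contributions.** We show that it does. The factor $\log^3 n$ is the cube of the height of a tree with one leaf per item. Items of nearly equal price need no such tree, because among them one may simply take the lightest. A tree is therefore needed only over the $O(\epsilon^{-1}\log W)$ price classes. Its height is $O(\log(\epsilon^{-1}\log W))$, and the target bound absorbs every fixed power of this height.

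**Our Results for Fully Dynamic 0-1 Knapsack.** We are given a capacity $B\ge 0$ and an initially empty set of items, which undergoes insertions and deletions. Item $i$ has a real weight $w_i\ge0$ and a real price $p_i\ge1$. We write $w(S)$ and $p(S)$ for the total weight and price of a set $S$. A set $I$ is a *$(1+\epsilon)$-approximate solution* if $w(I)\le B$ and $p(I)\ge p(S)/(1+\epsilon)$ for all $S$ with $w(S)\le B$.

Let $n$ be the number of items and $W$ their total price, both taken in the larger of the instances before and after an update. As in [7], arithmetic on reals, including rounding to a power of a given base, takes constant time. Logarithms in running times are taken to be at least $1$.

**Theorem 1.** *Let $\epsilon\in(0,1]$. A deterministic algorithm maintains a $(1+\epsilon)$-approximate knapsack solution $I$ under insertions and deletions with worst-case update time*
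$$O\big(\epsilon^{-2}\log^2(W)\,\log^5(\epsilon^{-1}\log W)\big).$$
*It returns $p(I)$ in time $O(1)$, tests whether a given item is in $I$ in time $O(1)$, and lists $I$ in time $O(1+|I|)$. It needs no advance bound on $n$ or $W$.*

Since $n\le W$, this gives Theorem 1 of [7] together with the query times stated there. The earlier bound of Eberle et al. was $O(\epsilon^{-9}\log^4(nW))$.

The proof in [7], the only one we know for this bound, has four parts:

- It develops operations on piecewise constant functions and applies them on a tree of items.
- It restricts that tree to the $1/\epsilon$ lightest items of each price class.
- It maintains a family of fractional knapsack instances on the remaining items.
- It pairs each piece of the DP solution with one of these instances and charges the fractional item to the DP solution.

Our proof has no counterpart to the last three parts. It replaces the first by a rule that keeps the lightest set in each price bucket. Every number we compare is the true weight or price of an actual set, so feasibility needs no argument.

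The ingredients are known. Chan [2] handles items of equal price by prefix sums and merges the results by divide and conquer in the static setting. Eberle et al. [5] store price classes in search trees sorted by weight. Recomputing a DP along one path of a tree is the idea of [7]. Our contribution is to show that these ingredients, arranged on a tree of classes, already prove Theorem 1.

**Our Results for Monotone DPs.** We also reprove the two general theorems of [7] (Theorems 9 and 10 there). Well-behaved DPs are defined in Section 4.

**Theorem 2.** *For an $(h,\alpha,p)$-well-behaved DP with row set $\mathcal I$, an $\alpha^{h+1}$-approximation of the table can be computed in time and space $O(|\mathcal I|\,p^2\log p)$. When one row changes, it can be restored in time $O(h\,p^2\log p)$.*

The saving here is more modest. The induction is that of [7], and we shorten only the operations on functions. The proof of Theorem 1 does not use Theorem 2.

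**Organization of Our Paper.** Section 2 introduces lists of solutions, and Section 3 uses them to prove Theorem 1. Section 4 proves Theorem 2. Appendix A discusses further related work, and Appendix B improves the update time.

**Open Problems and Future Work.** Our updates redo each affected merge from scratch. It would be interesting to know whether a merge can be repaired faster. We also do not revisit the results of [7] on balanced partitioning and source location, which may admit shorter proofs as well.

## 2 Maintaining Lists of Solutions

In this section, we define lists that approximately represent all subsets of a set of items. We then show how to merge two lists and how to build a list for items of similar price.

**Definition 3.** A *list for* a set $J$ of items is a family of subsets of $J$ that contains $\emptyset$. It has *loss at most $\lambda$* if for every $S\subseteq J$ it contains a set $T$ with
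$$w(T)\le w(S)\qquad\text{and}\qquad p(T)\ge e^{-\lambda}p(S).$$

The members of a list are never written out. Each one is a record of constant size that holds its weight, its price and a description given below.

**Merging Two Lists.** Let $\mathcal A$ and $\mathcal B$ be lists for disjoint sets $J$ and $K$, and let $\delta>0$. Form all unions $U=A\cup A'$ with $A\in\mathcal A$ and $A'\in\mathcal B$. Put each non-empty union into bucket $\lfloor\ln p(U)/\delta\rfloor$, and give the empty union a bucket of its own. The list $\mathcal A\oplus_\delta\mathcal B$ consists of *one lightest union from each non-empty bucket*. A union is described by pointers to its two parts.

**Lemma 4.** *If $\mathcal A$ and $\mathcal B$ have loss at most $\lambda$, then $\mathcal A\oplus_\delta\mathcal B$ is a list for $J\cup K$ with loss at most $\lambda+\delta$. It has $O(1+\delta^{-1}\log p(J\cup K))$ members and can be computed in time $O(|\mathcal A||\mathcal B|+\delta^{-1}\log p(J\cup K))$.*

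*Proof.* Given $S\subseteq J\cup K$, apply Definition 3 to $S\cap J$ and to $S\cap K$. The union $U$ of the two resulting sets satisfies $w(U)\le w(S)$ and $p(U)\ge e^{-\lambda}p(S)$. The set $T$ kept from the bucket of $U$ satisfies $w(T)\le w(U)$ and $p(T)\ge e^{-\delta}p(U)$. This proves the bound on the loss.

Non-empty unions have prices in $[1,p(J\cup K)]$, which bounds the number of buckets. With the buckets stored in an array, each union takes constant time. ∎

**Lists for Items of Similar Price.** Let $\gamma\in(0,1]$, and let $V$ be a set of items whose prices differ by a factor of at most $e^\gamma$. We keep $V$ at the linked leaves of a balanced search tree, ordered by the *key* $(w_i,i)$. Each tree node stores the number, weight and price of the items below it. This standard structure supports updates in worst-case time $O(\log n)$. In the same time it returns the weight, price and last key of the prefix of any given length.

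Let $\mathcal P(V)$ consist of $\emptyset$ and the prefixes of $V$ of lengths $\lceil e^{j\gamma}\rceil\le|V|$ for $j=0,1,2,\dots$. A prefix is described by its last key, which is $-\infty$ for the empty prefix.

**Lemma 5.** *$\mathcal P(V)$ is a list for $V$ with loss at most $2\gamma$. It has $O(\gamma^{-1}\log n)$ members and can be computed in time $O(\gamma^{-1}\log^2 n)$.*

*Proof.* Let $S\subseteq V$ have $s\ge1$ items. Take the largest $j$ with $e^{j\gamma}\le s$, and let $T$ be the prefix of length $k=\lceil e^{j\gamma}\rceil$. Since $s$ is an integer, $e^{-\gamma}s\le k\le s$. The set $T$ consists of the $k$ lightest items of $V$, so $w(T)\le w(S)$. If $q$ is the smallest price in $V$, then
$$p(T)\ge kq\ge e^{-\gamma}sq\ge e^{-2\gamma}p(S).$$
Finally, there are $O(\gamma^{-1}\log n)$ values of $j$, and each costs one search. ∎

## 3 Fully Dynamic Knapsack

We now prove Theorem 1 by placing the price classes in a binary tree and merging their lists towards the root.

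**Definitions.** Set $\gamma=\frac14\ln(1+\epsilon)=\Theta(\epsilon)$. For $\ell=1,2,\dots$, the $\ell$-th *price class* is
$$V_\ell=\{i: e^{(\ell-1)\gamma}\le p_i<e^{\ell\gamma}\}.$$
We regard the positive integers as an infinite binary tree, numbered as in a heap. The root is $1$ and has depth $1$, and the children of $\ell$ are $2\ell$ and $2\ell+1$. Node $\ell$ holds the class $V_\ell$, and $J_\ell$ denotes the set of items in its subtree. Thus $J_\ell$ is the disjoint union of $J_{2\ell}$, $J_{2\ell+1}$ and $V_\ell$, and $J_1$ is the set of all items.

Our DP consists of one list $\mathcal L_\ell$ for each $J_\ell$. If $J_\ell=\emptyset$, then $\mathcal L_\ell=\{\emptyset\}$. Otherwise, with $d$ the depth of $\ell$,
$$\mathcal L_\ell=\big(\mathcal L_{2\ell}\oplus_{\delta_d}\mathcal L_{2\ell+1}\big)\oplus_{\delta_d}\mathcal P(V_\ell),
\qquad\text{where }\ \delta_d=\frac{\gamma}{d}-\frac{\gamma}{d+1}.\tag{1}$$
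The maintained solution $I$ is a most valuable member of $\mathcal L_1$ among those of weight at most $B$.

**Data Structures.** We store only the nodes with $J_\ell\neq\emptyset$, linked by pointers. Each holds the search tree for $V_\ell$, the list $\mathcal P(V_\ell)$ and the results of the two merges in (1). Each item points to the node of its class.

**Updates.** When an item of class $V_\ell$ is inserted or deleted, we do the following.

1. Reach node $\ell$ by following its binary digits from the root, creating missing nodes. Update the search tree for $V_\ell$ and recompute $\mathcal P(V_\ell)$.
2. Evaluate (1) at $\ell,\lfloor\ell/2\rfloor,\dots,1$ in this order, discarding nodes whose subtrees have become empty.
3. Scan $\mathcal L_1$ to find $I$, and follow the pointers from its record down the tree. At each stored node $m$ this leads to one prefix in $\mathcal P(V_m)$, namely $I\cap V_m$. Store its last key as $\tau_m$, and link together the nodes with $\tau_m\ne-\infty$.

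The lists at a node depend on, and point to, only data in its own subtree. Hence the nodes off the path remain valid, and (1) holds everywhere after Step 2.

**Queries.** The record of $I$ contains $p(I)$. An item of class $V_m$ is in $I$ exactly when its key is at most $\tau_m$. To list $I$, we visit the linked nodes $m$ and read each $V_m$ from its first item up to $\tau_m$. This gives the three query times.

**Analysis.** The precisions $\delta_d$ are chosen so that the losses telescope, however deep the tree grows.

**Lemma 6.** *If node $\ell$ has depth $d$, then $\mathcal L_\ell$ has loss at most $2\gamma+2\gamma/d$.*

*Proof.* The claim is trivial if $J_\ell=\emptyset$. Only finitely many other nodes exist, so we may use induction from the bottom up. The three lists on the right of (1) have loss at most $2\gamma+2\gamma/(d+1)$, by induction and Lemma 5. By Lemma 4, the two merges add at most $2\delta_d=2\gamma/d-2\gamma/(d+1)$. ∎

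*Proof of Theorem 1.* By Lemma 6, $\mathcal L_1$ has loss at most $4\gamma=\ln(1+\epsilon)$. So for every $S$ with $w(S)\le B$, it contains a set of weight at most $B$ and price at least $p(S)/(1+\epsilon)$. Therefore $I$ is a $(1+\epsilon)$-approximate solution.

For the running time, let $D=\log(\epsilon^{-1}\log W)$. Every non-empty class has index at most $1+\ln(W)/\gamma$. Hence there are $O(\epsilon^{-1}\log W)$ stored nodes, all of depth $O(D)$, and each uses a precision $\delta_d=\Omega(\epsilon/D^2)$. By Lemmas 4 and 5 and $n\le W$, every list has $O(D^2\epsilon^{-1}\log W)$ members.

Step 1 takes time $O(D+\epsilon^{-1}\log^2n)$. Step 2 performs $O(D)$ merges, each in time $O(D^4\epsilon^{-2}\log^2W)$. Step 3 scans one list and spends constant time per stored node. The total is $O(D^5\epsilon^{-2}\log^2W)$ in the worst case. Neither the numbering of the tree nor the precisions depend on $n$ or $W$, so no advance bound is needed. ∎

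## 4 Maintaining Monotone Dynamic Programming Tables

In this section, we recall the framework of [7] and prove Theorem 2.

**Piecewise Constant Functions.** We store a piecewise constant function $f\colon[0,t]\to[0,\infty]$ as an array of *corners* $(a_1,y_1),\dots,(a_q,y_q)$ with $0=a_1<\dots<a_q\le t$. Here $f(x)=y_r$ for the last $r$ with $a_r\le x$. Neighboring pieces of equal value are always fused.

The *elementary operations* are the pointwise minimum, the pointwise sum, rounding values up to powers of $1+\delta$, and the shift $x\mapsto f(\max\{x-c,0\})$ for $c\ge0$. The *convolution* of $f$ with a non-increasing function $g$ is
$$(f*g)(x)=\min_{0\le z\le x}\big(f(z)+g(x-z)\big).$$

**Lemma 7.** *On inputs with at most $q$ pieces, an elementary operation takes time $O(q)$ and returns at most $2q$ pieces. A convolution takes time $O(q^2\log q)$ and returns at most $q^2$ pieces.*

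*Proof.* A shift only moves corners. The other elementary operations are pointwise, so one simultaneous pass over the input arrays computes them. For the convolution, we claim that
$$(f*g)(x)=\min\{y+y' : (a,y)\text{ a corner of }f,\ (a',y')\text{ a corner of }g,\ a+a'\le x\}.$$
Every value $f(z)+g(x-z)$ occurs on the right, through the corners that determine its two terms. Conversely, if $a+a'\le x$, then $z=a$ gives $f(a)+g(x-a)\le y+y'$, because $g$ is non-increasing. This proves the claim. It now suffices to sort the pairs of corners by $a+a'$ and take running minima of $y+y'$. ∎

**Well-Behaved DPs.** A DP table has a finite set $\mathcal I$ of rows, each of which is a function. Row $i$ is computed by a procedure $P_i$ from its *input rows*, and the *dependency graph* has an edge from each input row to $i$. A *$\beta$-approximation* of $f$ is a function between $f$ and $\beta f$.

**Definition 8** ([7]). Let $\alpha>1$. A DP is *$(h,\alpha,p)$-well-behaved* if the following hold.

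1. All rows are monotone.
2. The dependency graph is acyclic, and each row reaches at most $h$ rows.
3. For every $\beta>1$, applying $P_i$ to $\beta$-approximations of its input rows yields a $\beta$-approximation of row $i$.
4. Each $P_i$ has a variant $\tilde P_i$ whose output $\alpha$-approximates that of $P_i$ on the same inputs. It consists of $O(1)$ elementary operations and at most one convolution, and it returns a monotone function with at most $p$ pieces.

Functions supplied directly to a procedure, such as base cases, are given explicitly with $O(p)$ pieces.

*Proof of Theorem 2.* Run the procedures $\tilde P_i$ in topological order. By Property 4 and Lemma 7, functions have $O(p)$ pieces before the convolution and $O(p^2)$ pieces after it. So each row takes time and space $O(p^2\log p)$.

Let $k\le h$ be the length of a longest path ending in row $i$. We show by induction on $k$ that the computed row is an $\alpha^{k+1}$-approximation. Its computed inputs are $\alpha^k$-approximations, so $P_i$ would return an $\alpha^k$-approximation by Property 3 (or the exact row, if $k=0$). Using $\tilde P_i$ costs one more factor $\alpha$.

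When a row changes, we recompute it and the at most $h$ rows it reaches, in topological order. Each procedure reads $O(1)$ rows, so this order can be found in time $O(h)$. The result is the table that the static algorithm would compute. ∎

## A Further Related Work

Lemma 4 is a form of the classical pruning of solution lists [8, 11] and corresponds to Chan's approximate merging of profit functions [2]. Divide and conquer for knapsack appears earlier in work of Kellerer and Pferschy [10]. Prefixes of geometrically growing length, as in Lemma 5, are used by Eberle et al. [5] for their grouping step in multiple knapsack. Letting the precision depend on the depth is also a familiar device; see, for example, [6].

In the static setting, Jin [9] improved Chan's running time to $\tilde O(n+\epsilon^{-9/4})$. Chen, Lian, Mao and Zhang [3] and Mao [12] reached $\tilde O(n+\epsilon^{-2})$. A recent preprint [4] gives a randomized bound of $\tilde O(n+\epsilon^{-1.981})$ for polynomially bounded integer inputs. Our proofs use none of these algorithms.

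## B A Faster Merge

A union of two sets with very different prices is hardly better than its more valuable part. This distinction between close and distant summands is known from approximate convolution [1]. Here it saves a logarithmic factor in the leading term.

**Proposition 9.** *Theorem 1 also holds with worst-case update time*
$$O\big(\epsilon^{-2}\log(W)\,\log^6(\epsilon^{-1}\log W)+\epsilon^{-1}\log^2n\big).$$

*Proof.* In $\mathcal A\oplus_\delta\mathcal B$, form $A\cup A'$ only if one part is empty or $\delta\le p(A)/p(A')\le1/\delta$. If a union is skipped, its more valuable part is still formed, as a union with $\emptyset$. That part is no heavier and retains at least a fraction $1/(1+\delta)\ge e^{-\delta}$ of the price. Hence Lemma 4 holds with loss $\lambda+2\delta$, and Lemma 6 holds with loss $2\gamma+4\gamma/d$. Setting $\gamma=\frac16\ln(1+\epsilon)$ restores the approximation ratio.

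In each merge at depth $d$, the first list is either $\{\emptyset\}$ or the output of a merge with precision $\delta_d$ or $\delta_{d+1}\ge\delta_d/3$. We keep its bucket array. For each non-empty $A'$, the admissible non-empty sets $A$ then lie in $O(\delta_d^{-1}\log(1/\delta_d))=O(D^3/\epsilon)$ consecutive buckets, with $D$ as in Section 3. Each list has $O(D^2\epsilon^{-1}\log W)$ members, so a merge takes time $O(D^5\epsilon^{-2}\log W)$. Step 2 performs $O(D)$ merges, and Steps 1 and 3 are unchanged. ∎
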